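\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Tar}{\mathcal{T}}
\newcommand{\norm}[1]{\| #1 \|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\newcommand{\smallheading}[1]{\subsubsection*{#1}}
\newenvironment{proof}{\begin{trivlist}\item\textbf{Proof}\ }%
{\hfill$\Box$\end{trivlist}}

\title{A finitely presented group with\\ Tarski number $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\sloppy

\maketitle

\begin{abstract}
We construct a finitely presented, torsion-free group with Tarski number $5$.
In other words, it has a paradoxical decomposition into five pieces, but none
into four.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper determines the Tarski number of a finitely presented group that is
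not amenable and has no free subgroup of rank $2$.  The Tarski number is the
least number of pieces in a paradoxical decomposition.  It is infinite for
amenable groups, and it is $4$ for groups containing a free group of rank $2$.
Finitely presented groups of neither kind have been available for over twenty
years, but to our knowledge there has been none whose Tarski number was known.
In particular, it has been open whether any given integer greater than $4$ is
the Tarski number of a finitely presented group.  We settle the case of $5$.

The group can be pictured as follows.  Colour the dyadic rationals in $(0,1)$
with three colours, and consider the group-valued functions of a colouring
that inspect only finitely many points.  Thompson's group $F$ acts on these
functions by moving the points.  If the values lie in a central extension of
the commutator subgroup of $F$, then a second copy of $F$ acts by conjugating
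the values.  We take the semidirect product.

Here is the precise statement.
\begin{thm} \label{thm:main}
Let $D$ be the set of dyadic rationals in $(0,1)$, and let $\Phi$ be the
universal central extension of $[F,F]$.  Then the group
\[
\Gamma = C\bigl(\{0,1,2\}^D, \Phi\bigr) \rtimes (F \times F)
\]
is finitely presented and left-orderable, and its Tarski number is $5$.
\end{thm}
It follows that every finitely presented group $N$ with no free subgroup of
rank $2$ is a direct factor of a finitely presented group with Tarski number
$5$, namely $N \times \Gamma$.  The notation is explained
in~\S\ref{sec:term}.  Before coming to it, we describe what was known.

\smallheading{Related work}

Ceccherini-Silberstein, Grigorchuk and de la Harpe asked which integers are
Tarski numbers of groups, singling out $5$ and $6$~\cite[Question~22]{CSGH}.
Ershov, Golan and Sapir showed that both occur~\cite{EGS}.  For $5$, they
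proved that a group of cost at least $5/2$, generated by three elements of
which one has infinite order, has Tarski number at most $5$.  They then applied
this to groups defined by infinite presentations.  Very recently, every
integer $n \geq 4$ was shown to be the Tarski number of a finitely
\emph{generated} group~\cite{Every}.

Passing from finite generation to finite presentation is a real difficulty,
because discarding all but finitely many relations tends to create free
subgroups.  Benli, Grigorchuk and de la Harpe raised the problem of finding
finitely presented covers with the same Tarski
number~\cite[Question~D.2]{BGH}.

Finitely presented non-amenable groups without free subgroups were first
constructed by Ol'shanskii and Sapir~\cite{OS}, and torsion-free ones by Lodha
and Moore~\cite{LM}.  It has now been proved that $F$ itself is an
example~\cite{OAI} (see also~\cite{KL}).  For groups such as these only bounds
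were available.  Lodha showed, for instance, that the Lodha--Moore groups have
Tarski number at most $25$~\cite{Lod}.

We take from~\cite{EGS} the reformulation of the problem by Hall's marriage
theorem, and the idea of exploiting a translating element of infinite order.
We make no use of cost.  Instead we study non-backtracking paths in a
hypothetical finite counterexample to Hall's condition.  Cascioli, Shepherd and
Tent use a counting argument in finite subgraphs of a Cayley graph in a similar
spirit, to prove that free Burnside groups are not amenable~\cite{CST}.  The
principle that independent randomness makes a non-amenable group behave like a
free one is familiar from the theorem of Gaboriau and Lyons~\cite{GL}, although
we do not need that theorem.

The finite presentation also has precedents.  Groups of locally constant
functions extended by $F$ appear in the work of Tanushevski~\cite{Tan}, with a
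different action of $F$.  Transitivity on finite subsets is used here as it is
in Cornulier's presentations of wreath products~\cite{Cor}.  Proving that a set
of relations is complete by showing that it defines a central extension is a
standard method for Steinberg groups~\cite[\S 5]{Mil}.

Theorem~\ref{thm:main} uses the non-amenability of $F$.  The existence of a
finitely presented group with Tarski number $5$ does not: at the end
of~\S\ref{sec:proof} we give a second example, with torsion, that is
independent of~\cite{OAI}.  We do not determine the Tarski number of $F$, nor
do we realize any integer greater than $5$ by a finitely presented group.

\smallheading{}

The terms in Theorem~\ref{thm:main} are defined in~\S\ref{sec:term}, which ends
with an outline of the main argument.  The proof occupies~\S\ref{sec:proof}.
The Appendix collects the standard facts that it uses.  Everything new is
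in~\S\ref{sec:proof}, chiefly in Propositions~\ref{propn:five}
and~\ref{propn:fp}.

\section{Terminology}
\label{sec:term}

We go through the ingredients of Theorem~\ref{thm:main} in turn.  General
references are~\cite{EGS} for Tarski numbers and~\cite{CFP} for Thompson's
group.

\smallheading{Tarski number}

A \demph{paradoxical decomposition} of a group $G$ consists of pairwise
disjoint subsets $P_1, \ldots, P_m, Q_1, \ldots, Q_n$ of $G$ and elements $g_1,
\ldots, g_m, h_1, \ldots, h_n$ such that
\[
G = \bigcup_{i=1}^m P_i g_i = \bigcup_{j=1}^n Q_j h_j.
\]
One exists if and only if $G$ is not amenable.  The \demph{Tarski number}
$\Tar(G)$ is the least possible value of $m+n$.  It is always at least $4$.  By
a theorem of J\'onsson and Dekker, it equals $4$ if and only if $G$ has a free
subgroup of rank $2$.  If $H$ is a subgroup or quotient of $G$ then $\Tar(G)
\leq \Tar(H)$.  (For these facts, see~\cite[\S 1]{EGS}.)

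\smallheading{Thompson's group $F$}

Call an increasing homeomorphism between compact intervals \demph{dyadic} if
its graph is a finite union of line segments whose slopes are powers of $2$ and
whose endpoints have dyadic rational coordinates.  Any two non-degenerate
compact intervals with dyadic rational endpoints are related by such a map.
The group $F$ consists of the dyadic homeomorphisms of $[0,1]$.  We need the
following properties~\cite[\S\S 3--4]{CFP}.
\begin{itemize}
\item
$F$ is finitely presented on two generators.  It is left-orderable and has no
free subgroup of rank $2$ (the latter by Brin and Squier~\cite{BS}).
\item
The elements supported in a given interval with dyadic rational endpoints form
a copy of $F$.
\item
For each $n$, the action of $F$ on the $n$-element subsets of $D$ is
transitive.  The stabilizer of such a subset fixes it pointwise and is
isomorphic to $F^{n+1}$.
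\item
The commutator subgroup $F' = [F,F]$ consists of the elements with slope $1$ at
both $0$ and $1$, and it is perfect.
\end{itemize}
We also use two deeper results: $H_2(F';\Z) \cong \Z$, by Ghys and
Sergiescu~\cite{GS}, and $F$ is not amenable~\cite{OAI}.

\smallheading{Universal central extension}

A group $G$ is \demph{superperfect} if $H_1(G;\Z) = H_2(G;\Z) = 0$.  Every
perfect group $K$ has a \demph{universal central extension}, which is
superperfect and has kernel $H_2(K;\Z)$.  Automorphisms of $K$ lift to it
uniquely.  For $K = F'$ we obtain a central extension
\[
1 \longrightarrow \Z \longrightarrow \Phi \longrightarrow F' \longrightarrow 1,
\]
and the conjugation action of $F$ on $F'$ lifts to an action on $\Phi$.

\smallheading{Groups of locally constant functions}

Let $\Sigma$ be a finite non-empty set and $G$ a group.  We write $C(\Sigma^D,
G)$ for the group, under pointwise multiplication, of functions $\Sigma^D \to
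G$ that depend on only finitely many coordinates.  Thompson's group acts on it
by
\[
(q \cdot f)(\xi) = f(\xi \circ q)
\qquad
(q \in F, \ \xi\colon D \to \Sigma).
\]
If a group $E$ acts on $G$ by automorphisms then $E$ acts on the values of the
functions.  The two actions commute, so we may form $C(\Sigma^D, G) \rtimes (E
\times F)$.  In Theorem~\ref{thm:main}, $G$ is $\Phi$ and $E$ is $F$.

\smallheading{}

With the definitions in place, we can outline why five pieces suffice.  If they
did not, Hall's theorem would produce a finite graph that branches at every
step and has no short cycles.  Evaluating functions at a colouring $\xi$ labels
this graph by elements of $\Phi$.  We choose $\xi$ at random, giving nearly all
points the colour $0$.  The label then changes only at rare places, where it is
multiplied by one of two elements $s_1, s_2$.

A typical path of length $r$ meets no such place.  But there are $2^r$ paths
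into each vertex, and many of them start at one.  So the labels on either side
of these places have almost the same distribution as the labels at large.  That
distribution is therefore almost invariant under $s_1$ and $s_2$, which is
impossible if they generate a non-amenable group.

\section{Proof of the Theorem}
\label{sec:proof}

There are four steps.  The first two give the upper bound on the Tarski number,
the third gives the finite presentation, and the last puts them together.

\smallheading{First step: elements of $F$ with no short relations}

Given elements $\alpha, \tau_0, \tau_1, \tau_2$ of a group, a \demph{syllable}
is an expression
\[
\tau_i \alpha^n \tau_j^{-1}
\qquad
(i, j \in \{0,1,2\}, \ n \in \Z)
\]
with $n \neq 0$ or $i \neq j$.  An \demph{admissible word} of length $m \geq 1$
is a product of $m$ syllables in which the index $j$ of each syllable differs
from the index $i$ of the next.  Note that the exponents $n$ are unrestricted.

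\begin{lemma} \label{lemma:base}
For every $r \geq 1$, there are $\alpha, \tau_0, \tau_1, \tau_2 \in F$ and $d
\in D$ such that no admissible word of length at most $2r$ fixes $d$.
\end{lemma}

\begin{proof}
We play ping-pong on the circle, lift to the line, and cut off the ends.

Choose six disjoint closed arcs $U_g^{\pm}$ in $\R/\Z$, for $g \in \{\alpha,
\tau_1, \tau_2\}$, with dyadic rational endpoints.  Arrange that none contains
$1/2$ and that $0$ is interior to $U_\alpha^+$.  Let each $g$ be a
homeomorphism of the circle that is dyadic on $U_g^-$ and on the complementary
closed arc, and that maps the latter onto $U_g^+$.  We may choose $\alpha$ to
fix $0$.  Every non-empty reduced word in $\alpha, \tau_1, \tau_2$ sends $1/2$
into one of the six arcs, and so moves it.

Put $\tau_0 = 1$.  We claim that every admissible word is non-trivial in the
free group on $\alpha, \tau_1, \tau_2$.  Take the graph with two vertices $o,
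o'$, three edges $e_0, e_1, e_2$ from $o$ to $o'$, and a loop $\ell$ at $o'$.
Its fundamental group is free on $\alpha = e_0 \ell e_0^{-1}$, $\tau_1 = e_1
e_0^{-1}$ and $\tau_2 = e_2 e_0^{-1}$.  The syllable $\tau_i \alpha^n
\tau_j^{-1}$ is the path $e_i \ell^n e_j^{-1}$, so an admissible word is a
non-empty path without backtracking.  This proves the claim.

Lift the three homeomorphisms to $\R$, keeping their names, so that each sends
$0$ into $[0,1)$.  No admissible word fixes $1/2 \in \R$.  Since $\alpha$ fixes
every integer, all of its powers move points by less than $1$.  Each
$\tau_i^{\pm 1}$ moves points by less than $2$.  Hence, when an admissible word
of length at most $2r$ is applied to $1/2$ one factor at a time, all the
intermediate points lie in $[-N, N]$, where $N = 10r + 1$.

Choose $m$ with $2^m > N + 4$.  Replace $\alpha$ by the map equal to $\alpha$
on $[-N,N]$ and to the identity on the rest of $[-2^m, 2^m]$.  Replace $\tau_1$
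and $\tau_2$ by dyadic homeomorphisms of $[-2^m, 2^m]$ that agree with them on
$[-N-2, N+2]$.  The maps $\alpha^n$ and $\tau_i^{\pm 1}$ are unchanged on
$[-N,N]$, so the words in question still move $1/2$.  An affine rescaling of
$[-2^m, 2^m]$ to $[0,1]$ finishes the proof.
\end{proof}

\smallheading{Second step: five pieces}

\begin{propn} \label{propn:five}
Let $G$ be a group, and let $s_1, \ldots, s_k \in G$ generate a non-amenable
subgroup.  Put $\Sigma = \{0, 1, \ldots, k\}$.  Then the group $\Lambda =
C(\Sigma^D, G) \rtimes F$ has Tarski number at most $5$.
\end{propn}

We first fix some notation.  Write $\norm{\cdot}$ for the $\ell^1$-norm, and
$\mu s$ for the right translate by $s$ of a measure $\mu$ on $G$.  By Reiter's
criterion (see the Appendix), there is $\varepsilon > 0$ such that
\begin{equation} \label{eq:reiter}
\sum_{j=1}^k \norm{\mu s_j - \mu} \geq \varepsilon
\end{equation}
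for every finitely supported probability measure $\mu$ on $G$.  Choose $r$ so
large that $p = 2^{-r/2}$ satisfies $kp < 1$ and
\begin{equation} \label{eq:choice}
k \bigl( 10rkp + 6 (2^r p)^{-1/2} \bigr) < \varepsilon.
\end{equation}
Take $\alpha, \tau_0, \tau_1, \tau_2$ and $d$ from Lemma~\ref{lemma:base}.

Write elements of $\Lambda$ as $x = (f_x, q_x)$, so that $xy = (f_x \, (q_x
\cdot f_y), \, q_x q_y)$.  Call $d_x = q_x(d) \in D$ the \demph{site} of $x$.
Put $s_0 = 1$, define $\lambda \in C(\Sigma^D, G)$ by $\lambda(\xi) =
s_{\xi(d)}$, and set
\[
a = (1, \alpha), \qquad
t_0 = (1, \tau_0), \qquad
t_1 = (\lambda, \tau_1), \qquad
t_2 = (1, \tau_2).
\]
The element $a$ has infinite order, since $\alpha \neq 1$ and $F$ is
torsion-free.  By the choice of $d$:
\begin{quote}
$(*)$\quad if $x^{-1}y$ is an admissible word of length at most $2r$ in $a,
t_0, t_1, t_2$, then $x$ and $y$ have different sites.
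\end{quote}

\begin{lemma} \label{lemma:cosets}
For every finite $A \subseteq \Lambda$, the set $A\{t_0, t_1, t_2\}$ meets at
least $|A|$ left cosets of $\langle a \rangle$.
\end{lemma}

\begin{proof}
Suppose not, and let $A$ be a minimal counterexample; it is non-empty.  A
\demph{flag} is a pair $(x,i) \in A \times \{0,1,2\}$, and its \demph{coset} is
$x t_i \langle a \rangle$.  No coset belongs to exactly one flag $(x,i)$, for
then $A \setminus \{x\}$ would be a smaller counterexample.  So there is a
permutation $\pi$ of the flags that preserves cosets and has no fixed point.

\emph{Paths.}  If $\pi(z) = (y,j)$, call the two flags $(y,i)$ with $i \neq j$
the \demph{successors} of $z$.  Every flag has two successors and is a
successor of exactly two flags.  A \demph{path} is a sequence $z_0, \ldots,
z_r$ of flags, each a successor of the one before.  Thus $2^r$ paths start at
each flag and $2^r$ paths end there.

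Given a path, write $z_l = (x_l, i_l)$ and $\pi(z_{l-1}) = (x_l, j_l)$.  Since
$\pi$ preserves cosets,
\[
x_{l-1}^{-1} x_l = t_{i_{l-1}} a^{n_l} t_{j_l}^{-1}
\]
for some $n_l \in \Z$.  This is a syllable, because $\pi(z_{l-1}) \neq
z_{l-1}$.  As $j_l \neq i_l$, consecutive syllables form admissible words.  So
by~$(*)$:
\begin{itemize}
\item[(a)] along any path, the sites of $x_0, \ldots, x_r$ are distinct.
\end{itemize}
Now take two different paths $(z_l)$ and $(z'_l)$ with $z_r = z'_r$.  Let $m$
be the largest index for which $z_{m-1} \neq z'_{m-1}$.  Then $x_m = x'_m$, and
$j_m \neq j'_m$ since $\pi$ is injective.  Hence $x_0^{-1} x'_0 = (x_0^{-1}
x_m)(x_m^{-1} x'_0)$ is an admissible word of length $2m$.  So by~$(*)$ again:
\begin{itemize}
\item[(b)] for different paths ending at the same flag, the sites of the
initial elements $x_0$ are different.
\end{itemize}

\emph{Random labels.}  Choose $\xi \in \Sigma^D$ at random, with independent
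coordinates, each taking every non-zero value with probability $p$.  Label the
flag $(x,i)$ by $v(x,i) = f_{x t_i}(\xi) \in G$.  Explicitly,
\begin{equation} \label{eq:labels}
v(x,0) = v(x,2) = f_x(\xi), \qquad v(x,1) = f_x(\xi) \, s_{\xi(d_x)}.
\end{equation}
Right multiplication by $a$ does not change the first coordinate of an element
of $\Lambda$, so $v \circ \pi = v$.

For $i \in \{0,1\}$ and $1 \leq j \leq k$, define random measures on $G$ by
\[
\mu_i = \frac{1}{|A|} \sum_{x \in A} \delta_{v(x,i)},
\qquad
\nu_{ij} = \frac{1}{|A|} \sum_{x \in A} w_j(x) \, \delta_{v(x,i)},
\]
where $w_j(x)$ is $1/p$ if $\xi(d_x) = j$ and is $0$ otherwise.  Each $w_j(x)$
has mean $1$ and variance at most $1/p$.  By~\eqref{eq:labels},
\begin{equation} \label{eq:shift}
\nu_{1j} = \nu_{0j} s_j,
\qquad
\Ex \norm{\mu_1 - \mu_0} \leq 2kp.
\end{equation}
We will show that $\nu_{ij}$ is close to $\mu_i$, by pushing both along paths.
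Put
\[
\mu'_i = \frac{1}{2^r |A|} \sum \delta_{v(z_r)},
\qquad
\nu'_{ij} = \frac{1}{2^r |A|} \sum w_j(x_0) \, \delta_{v(z_r)},
\]
where both sums are over the $2^r |A|$ paths with $i_0 = i$.  Replacing $z_r$
by $z_0$ in these formulas gives back $\mu_i$ and $\nu_{ij}$.

\emph{Estimates.}  Fix a path.  If $\xi$ vanishes at the sites of $x_1, \ldots,
x_r$ then $v(z_r) = v(z_0)$, by~\eqref{eq:labels} and the $\pi$-invariance of
$v$.  This vanishing fails with probability at most $rkp$, and by~(a) it is
independent of $w_j(x_0)$.  Summing over paths,
\begin{equation} \label{eq:transport}
\Ex \norm{\mu_i - \mu'_i} \leq 2rkp,
\qquad
\Ex \norm{\nu_{ij} - \nu'_{ij}} \leq 2rkp.
\end{equation}
Next, group the paths by their final flag.  For every $\xi$,
\[
\norm{\nu'_{ij} - \mu'_i}
\leq
\frac{1}{2^r |A|} \sum_{z}
\Bigl| \sum_{\substack{\text{paths with}\\ i_0 = i,\ z_r = z}}
\bigl( w_j(x_0) - 1 \bigr) \Bigr|.
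\]
Each inner sum has at most $2^r$ terms, which have mean $0$ and are independent
by~(b).  Its expected absolute value is therefore at most $(2^r/p)^{1/2}$.
There are $3|A|$ flags $z$, so
\begin{equation} \label{eq:average}
\Ex \norm{\nu'_{ij} - \mu'_i} \leq 3 (2^r p)^{-1/2}.
\end{equation}
Together, \eqref{eq:transport} and~\eqref{eq:average} give $\Ex \norm{\nu_{ij}
- \mu_i} \leq 4rkp + 3(2^r p)^{-1/2}$.  Using~\eqref{eq:shift}, we conclude
that
\begin{align*}
\Ex \norm{\mu_0 s_j - \mu_0}
&\leq
\Ex \norm{\mu_0 - \nu_{0j}} + \Ex \norm{\nu_{1j} - \mu_1}
+ \Ex \norm{\mu_1 - \mu_0} \\
&\leq
10rkp + 6 (2^r p)^{-1/2}.
\end{align*}
Sum over $j$ and apply~\eqref{eq:choice}.  For some $\xi$, the probability
measure $\mu_0$ then violates~\eqref{eq:reiter}, a contradiction.
\end{proof}

To deduce Proposition~\ref{propn:five}, put $S_1 = \{1, a\}$ and $S_2 = \{t_0,
t_1, t_2\}$.  Let $A_1, A_2 \subseteq \Lambda$ be finite, and write $B = A_1
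S_1 \cup A_2 S_2$.  Every left coset $C$ of $\langle a \rangle$ that meets $B$
satisfies
\[
|B \cap C| \geq |A_1 \cap C| + 1.
\]
This is clear if $A_1 \cap C$ is empty, and otherwise it holds because $a$ has
infinite order.  These cosets cover $A_1$, and by Lemma~\ref{lemma:cosets}
there are at least $|A_2|$ of them.  Hence $|B| \geq |A_1| + |A_2|$.  Hall's
criterion (see the Appendix) now gives $\Tar(\Lambda) \leq |S_1| + |S_2| \leq
5$, proving Proposition~\ref{propn:five}.

\smallheading{Third step: a finite presentation}

\begin{propn} \label{propn:fp}
Let $G$ be a superperfect group and $E$ a group acting on it.  Suppose that
$G^m \rtimes E$, with the diagonal action, is finitely presented for all $m
\geq 1$.  Then $C(\Sigma^D, G) \rtimes (E \times F)$ is finitely presented for
every finite non-empty set $\Sigma$.
\end{propn}

Write $L = C(\Sigma^D, G)$.  For finite $I \subseteq D$, let $L_I \cong
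G^{\Sigma^I}$ be the subgroup of functions depending only on the coordinates in
$I$.  The point is that all relations of $L$ follow from those involving three
coordinates at a time.

\begin{lemma} \label{lemma:glue}
The group $L$ is generated by the subgroups $L_{\{i\}}$ $(i \in D)$.  For any
group $K$, every family of homomorphisms $L_J \to K$ $(|J| \leq 3)$ compatible
with inclusions extends to a homomorphism $L \to K$.
\end{lemma}

\begin{proof}
For clopen $U \subseteq \Sigma^D$, let $G_U$ consist of the functions that are
constant on $U$ and trivial elsewhere.  As $G$ is perfect, $[G_U, G_V] = G_{U
\cap V}$.  It follows that for non-empty finite $I$, the group $L_I$ is
generated by the $L_{\{i\}}$ with $i \in I$.  This proves the first statement.

Fix such an $I$, and let $H$ be the colimit of the groups $L_J$ with $J
\subseteq I$ and $|J| \leq 3$.  Since $L$ is the directed union of the $L_I$,
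it suffices to show that the canonical surjection $H \to L_I$ is an
isomorphism.  Now $H$ is perfect, being generated by the perfect groups
$L_{\{i\}}$, and $L_I$ is superperfect.  So it is enough to show that the
kernel is central (see the Appendix).

For $i \in I$ and $\sigma \in \Sigma$, let $H_{i\sigma} \leq H$ be generated by
those elements of the groups $L_{\{i,j\}}$ $(j \in I)$ that are trivial outside
$\{\xi : \xi(i) = \sigma\}$.  If $\sigma \neq \sigma'$ then $H_{i\sigma}$ and
$H_{i\sigma'}$ commute.  Indeed, a generator of one and a generator of the
other lie in a common $L_{\{i,j,j'\}}$, where they have disjoint supports.  For
fixed $i$, the product $\prod_\sigma H_{i\sigma}$ contains every $L_{\{i,j\}}$,
so it is $H$.  In particular, each $H_{i\sigma}$ is normal.

For $\eta \in \Sigma^I$, define normal subgroups
\[
M_\eta = \bigcap_{i \in I} H_{i \eta(i)},
\qquad
N_\eta = \prod_{i \in I} \, \prod_{\sigma \neq \eta(i)} H_{i\sigma}.
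\]
They commute with each other.  The groups $M_\eta$ generate $H$: for if $H$ is
a product of normal subgroups $U_b$ and also of normal subgroups $V_c$, then
\[
H = [H,H] = \prod_{b,c} [U_b, V_c] \subseteq \prod_{b,c} (U_b \cap V_c),
\]
and we may apply this once for each further element of $I$.

Modulo $N_\eta$, every element of every $L_{\{i\}}$ is congruent to a constant
function.  Hence $H = L_\emptyset N_\eta$.  The homomorphism $H \to G$ given by
evaluation at $\eta$ kills $N_\eta$ and is injective on $L_\emptyset$, so its
kernel is exactly $N_\eta$.  The kernel of $H \to L_I$ is therefore
$\bigcap_\eta N_\eta$.  This commutes with every $M_\eta$, so it is central.
\end{proof}

We now prove Proposition~\ref{propn:fp}.  Put $P = L \rtimes E$ and $P_J = L_J
\rtimes E$.  Each $P_J$ is finitely presented, by hypothesis.  The group in the
proposition is $P \rtimes F$, where $F$ acts trivially on $E$.  An element $q
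\in F$ maps $P_J$ onto $P_{qJ}$, and it acts trivially on $P_J$ if $qJ = J$.

Fix a three-element set $I \subseteq D$.  Let $K$ be the quotient of the free
product $P_I * F$ by the relations
\begin{equation} \label{eq:relations}
q y q^{-1} = q \cdot y
\qquad
(J \subseteq I, \ y \in P_J, \ q \in F, \ qJ \subseteq I).
\end{equation}
Finitely many of these imply the rest.  For each $J$, we may restrict $y$ to a
finite generating set of $P_J$.  The permitted elements $q$ form finitely many
left cosets of the stabilizer of $J$, so we may restrict $q$ to coset
representatives and a finite generating set of that stabilizer.  Hence $K$ is
finitely presented.  The evident homomorphism $K \to P \rtimes F$ is
surjective, by the first part of Lemma~\ref{lemma:glue}.  We construct a left
inverse.

Given any $J \subseteq D$ with $|J| \leq 3$, choose $q \in F$ with $qJ
\subseteq I$, and define
\[
\theta_J\colon P_J \to K,
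\qquad
\theta_J(y) = q^{-1} (q \cdot y) q.
\]
A second choice $q'$ gives the same map, by~\eqref{eq:relations} applied to
$qJ$ and $q' q^{-1}$.  It follows that the $\theta_J$ are compatible with
inclusions, that they restrict to the natural map on $E$, and that
$\theta_{hJ}(h \cdot y) = h \theta_J(y) h^{-1}$ for $h \in F$.  By
Lemma~\ref{lemma:glue}, their restrictions to the $L_J$ extend to a
homomorphism $\theta\colon L \to K$.

The identity $\theta(g \cdot y) = g \theta(y) g^{-1}$, for $g$ in $E$ or in
$F$, holds on each $L_J$ and hence on $L$.  Also, $E$ and $F$ commute in $K$,
by~\eqref{eq:relations} with $J = \emptyset$.  So $\theta$ extends to a
homomorphism $L \rtimes (E \times F) \to K$.  This is the natural map on $F$
and on $P_I$, so it is the required left inverse.
Proposition~\ref{propn:fp} follows.

It remains to check the hypothesis in our case.

\begin{lemma} \label{lemma:lamps}
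The group $\Phi^m \rtimes F$ is finitely presented for all $m \geq 1$.
\end{lemma}

\begin{proof}
It has a normal subgroup $\Z^m$ with quotient $R = (F')^m \rtimes F$, so it
suffices to treat $R$.  The map $(y_1, \ldots, y_m; q) \mapsto (q, y_1 q,
\ldots, y_m q)$ identifies $R$ with the group of tuples in $F^{m+1}$ whose
entries all have the same slope at $0$ and all have the same slope at $1$.  Let
$R_1$ and $R_2$ consist of the tuples in $R$ supported in $[1/2, 1]$ and in
$[1/2, 3/4]$ respectively.  Then $R_2 \cong F^{m+1}$ is finitely presented.

Let $t \in R_1$ be a diagonal tuple whose entry moves every point of $(1/2, 1)$
to the right and has slope $1/2$ at $1$.  The groups $t^n R_2 t^{-n}$ increase
with $n$, and their union is the kernel of the homomorphism $R_1 \to \Z$ given
by the base-$2$ logarithm of the slope at $1$.  Thus $R_1$ is an ascending HNN
extension of $R_2$.

In the same way, $R$ is an ascending HNN extension of $R_1$.  For this, use the
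slope at $0$, and a diagonal tuple whose entry moves every point of $(0,1)$ to
the left and has slope $1/2$ at $0$.  Hence $R$ is finitely presented.
\end{proof}

\smallheading{Final step}

By Proposition~\ref{propn:fp} and Lemma~\ref{lemma:lamps}, the group $\Gamma$
is finitely presented.

The elements of $F$ supported in $[1/4, 1/2]$ form a copy of $F$ inside $F'$.
Lift its two generators to $s_1, s_2 \in \Phi$.  The group $\langle s_1, s_2
\rangle$ maps onto $F$, so it is not amenable.  Proposition~\ref{propn:five},
with $k = 2$, gives a subgroup of $\Gamma$ with Tarski number at most $5$.
Hence $\Tar(\Gamma) \leq 5$.

The group $C(\{0,1,2\}^D, \Phi)$ is a directed union of finite powers of
$\Phi$.  So $\Gamma$ is built from $\Z$ and subgroups of $F$ by extensions and
directed unions.  Both operations preserve left-orderability, and both preserve
the absence of free subgroups of rank $2$.  Hence $\Gamma$ is left-orderable
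and $\Tar(\Gamma) \geq 5$.  This proves Theorem~\ref{thm:main}.

\medskip

We end with the example that avoids the non-amenability of $F$.  Let $N$ be any
finitely presented non-amenable group with no free subgroup of rank $2$, such
as those of~\cite{OS,LM}.  Let $W \leq N^5$ consist of the tuples whose entries
sum to zero in the abelianization of $N$.  It surjects onto each pair of
factors, so it is finitely presented (see the Appendix).

The group $W$ is generated by the tuples $w_{ij}(n)$, for $i \neq j$, having
$n$ in place $i$, $n^{-1}$ in place $j$, and $1$ elsewhere.  Indeed, their
commutators generate $[N,N]^5$, and modulo that subgroup the claim is clear.
Moreover, $w_{ij}(n) = w_{lj}(n) \, w_{li}(n)^{-1}$ for $l \neq i, j$, and the
two tuples on the right differ by a $3$-cycle of the places.  Hence $W \rtimes
A_5$ is perfect.

Its universal central extension $G$ is finitely presented, superperfect and
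non-amenable, with no free subgroup of rank $2$.  Let $G$ have $k$ generators.
By Proposition~\ref{propn:five}, and Proposition~\ref{propn:fp} with $E$
trivial, the argument above shows that $C(\{0, \ldots, k\}^D, G) \rtimes F$ is
finitely presented and has Tarski number $5$.

\appendix

\section{Appendix: Some standard facts}

The results below are all known.  We state them in the forms used
in~\S\ref{sec:proof}.

\smallheading{Hall's criterion}

Let $S_1$ and $S_2$ be finite subsets of a group $\Lambda$, and suppose that
\[
|A_1 S_1 \cup A_2 S_2| \geq |A_1| + |A_2|
\]
for all finite $A_1, A_2 \subseteq \Lambda$.  Then $\Tar(\Lambda) \leq |S_1| +
|S_2|$; see~\cite[\S 2]{EGS}.  Indeed, the marriage theorem provides an
injection $\iota\colon \Lambda \times \{1,2\} \to \Lambda$ with $\iota(x,i) \in
x S_i$.  For $s \in S_i$, put $P_{is} = \{ xs : \iota(x,i) = xs \}$.  These
sets are pairwise disjoint, and $\Lambda = \bigcup_{s \in S_i} P_{is} s^{-1}$
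for each $i$.

\smallheading{Reiter's criterion}

A group $H$ generated by $s_1, \ldots, s_k$ is amenable if and only if $\sum_j
\norm{\mu s_j - \mu}$ takes arbitrarily small values on finitely supported
probability measures $\mu$ on $H$.  If $H$ is a subgroup of $G$, then any lower
bound for this sum on $H$ also holds on $G$, as one sees by splitting $\mu$
along the left cosets of $H$.

\smallheading{Central extensions}

A finite product of superperfect groups is superperfect, by the K\"unneth
formula.  Every central extension of a superperfect group splits, by the
universal coefficient theorem.  Consequently, a surjection with central kernel
from a perfect group to a superperfect group is an isomorphism.  For universal
central extensions, see~\cite[\S 5]{Mil}.

\smallheading{Finite presentations}

An extension of one finitely presented group by another is finitely presented.
The second homology of a finitely presented group is finitely generated, so the
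universal central extension of a finitely presented perfect group is finitely
presented.

Let $R = K \rtimes \langle t \rangle$ with $t$ of infinite order, and let $B
\leq K$ satisfy $B \leq t B t^{-1}$ and $\bigcup_{n \geq 0} t^n B t^{-n} = K$.
Then $R$ is the \demph{ascending HNN extension} of $B$ along the endomorphism
$b \mapsto t^{-1} b t$.  It is finitely presented if $B$ is.

Finally, a subgroup of a finite direct product of finitely presented groups is
finitely presented if it surjects onto the product of each pair of
factors~\cite[Theorem~A]{BHMS}.  This is needed only for the second example.

\end{document}
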